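\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\divv}{div}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\BS}{\mathbf S}

\title{Optimal degenerations of smooth Fano complete intersections}
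\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth Fano complete intersections other than projective spaces and quadrics are conjectured to be K-stable. We study the optimal degeneration of a hypothetical K-unstable one, of any dimension, codimension and multidegree. We prove that it contains a divisor covered by rational curves of degree smaller than that of a line. In particular, the hyperplane class cannot remain Cartier on it. We also show that every smooth Fano complete intersection whose index is at most the average of its degrees is K-semistable, and that it is K-stable if the inequality is strict and no equation is quadratic. The conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS15,Tia15}. For a given deformation family one can ask about the general member or about every smooth member. By openness, the first question needs only one good example. This is how Liu and Wang \cite{LW26} treat Gushel--Mukai manifolds, and how Campo, DeVleming and Duarte Guerreiro \cite{CDG26} treat complete intersections in projective space.

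The second question needs an argument that uses smoothness. Its basic instance is the conjecture that every smooth Fano complete intersection, other than a projective space or a quadric, is K-stable; see \cite[Conjectures 1.1 and 1.2]{CDG26} and \cite[Problem 6]{XZ26}. Many cases are known for hypersurfaces; see \cite{Fuj19,LX19,Liu22,AZ22,AZ23} and the recent work of K.~Liu and H.~Xu \cite{LX26}. In codimension $c\ge2$, the cases recorded in \cite{CDG26,Hu26} are the intersections of two quadrics and the following ones of index one: three quadrics in $\IP^6$ \cite{AZ23}, dimension at least $10c$ \cite{Zhu20}, and hypersurfaces in quadrics \cite{Hu26}.

Throughout, $X\subseteq\IP^{n+c}$ is a smooth Fano complete intersection of dimension $n\ge2$ and multidegree $(d_1,\dots,d_c)$, with $c\geq 1$ and all $d_j\ge2$. Its index is $r=n+c+1-\sum d_j$. If $X$ is not K-stable, then by \cite{LXZ22,BLZ22} the invariant $\delta(X)$ is computed by a divisor over $X$, and every such divisor induces a special test configuration. We call the central fiber $X_0$ an \emph{optimal degeneration} of $X$. The hyperplane class specializes to an ample $\IQ$-Cartier Weil divisor $H_0$ on $X_0$.

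Our main result holds without any numerical restriction.

\begin{thm}\label{thm:main}
Assume that $X$ is K-unstable, or that $X$ is not K-stable and all $d_j\ge3$. Then every optimal degeneration $X_0$ of $X$ contains a prime divisor whose general point lies on a rational curve $C\subseteq X_0$ with
\[
0<H_0\cdot C<1 .
\]
\end{thm}

\begin{cor}\label{cor:cartier}
Under the same assumption, $H_0$ is not Cartier. In particular, $X_0$ is not locally factorial and $|H_0|$ has base points.
\end{cor}

For comparison, the moduli continuity method of \cite{SS17,LX19,Liu22} first shows that the hyperplane class stays Cartier on a K-semistable limit, and then identifies the limit by classification. Corollary~\ref{cor:cartier} says that for an optimal degeneration, the Cartier property alone gives a contradiction.

The proof also yields an unconditional estimate. Set
\[
\sigma=\sum_{j=1}^c\Big(1-\frac1{d_j}\Big),\qquad
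\bar d=\frac1\sigma\sum_{j=1}^c\Big(1-\frac1{d_j}\Big)d_j=\frac{n+1-r}{\sigma}.
\]
By Chebyshev's sum inequality, $\bar d$ is at least the arithmetic mean of the $d_j$.

\begin{thm}\label{thm:delta}
We have
\[
\delta(X)\ge\min\Big\{1,\ \frac{n+1}{r(1+\sigma)}\Big\}.
\]
In particular, $X$ is K-semistable if $r\le\bar d$. If $r<\bar d$ and all $d_j\ge3$, then $X$ is K-stable and admits a K\"ahler--Einstein metric.
\end{thm}

For $c=1$, this range of K-stability is contained in the one obtained in \cite{LX26}. These results fall short of the conjecture. We do not rule out the degenerations described in Theorem~\ref{thm:main}, and when some equation is quadratic our conclusions concern K-semistability only. Remark~\ref{rmk:gap} explains where the argument stops.

We now describe the method. In \cite[Section 5.1]{LW26}, following Li and Sun \cite{LS14}, the stability of a Fano divisor is transferred to the ambient pair by degeneration to the normal cone. We make this transfer on the central fiber. To do so, we extend the degeneration of $X$ to a degeneration of the ambient polynomial ring, giving the equations the smallest possible weight. The translations of affine space survive in the limit, and the smoothness of $X$ means that they move the equations in every direction. We then use them to construct destabilizing valuations. The valuations attached to additive group actions are instances of Berkovich's product of a point with a disc in a group \cite[Section 5.2]{Ber90}. The use of bases compatible with two filtrations comes from \cite{AZ22}.

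Section~\ref{sec:prelim} collects the results that we use. In Section~\ref{sec:ambient} we construct the ambient degeneration and prove a valuative inequality on it. In Section~\ref{sec:rank} we bound the rank of the translation action from both sides, which gives Theorem~\ref{thm:delta}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:curves}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\IC$. We write $N=n+c+1$ and
\[
P=\IC[x_1,\dots,x_N],\qquad R=P/(f_1,\dots,f_c),\qquad X=\Proj R .
\]
The image of $g\in P$ in $R$ is denoted by $\bar g$.

\subsection{K-stability and optimal degenerations}

A log Fano pair is K-semistable if and only if $\delta\ge1$, and K-stable if and only if $\delta>1$. Moreover, $\delta$ is the limit of the infima $\delta_k$ of the log canonical thresholds of $k$-basis type divisors; see \cite{BJ20,LXZ22}. We use the following results.

\begin{thm}\label{thm:known}
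Assume that $\delta=\delta(X)\le1$.
\begin{enumerate}
\item \textup{(\cite{LXZ22,BLZ22})} The number $\delta$ is rational and is computed by a prime divisor over $X$. Every such divisor $E$ induces a special test configuration $\mathcal X$ of $X$.
\item \textup{(\cite{LXZ22})} Let $\ell$ be sufficiently divisible and let $\phi\in R_\ell$ be general. Then $(X,\Delta)$ is K-semistable, where $\Delta=\frac{(1-\delta)r}{\ell}\divv(\phi)$.
\item \textup{(\cite[Theorem 4.1]{BX19}, \cite[Lemma 3.1]{LWX21})} A prime divisor with vanishing $\beta$-invariant over a K-semistable log Fano pair induces a special test configuration of the pair, and its central fiber is K-semistable.
\end{enumerate}
\end{thm}

From now on we assume that $\delta\le1$. We fix $E$ and $\phi$ as above, and put
\[
\tau=(1-\delta)r,\qquad \theta=\frac{\delta r}{n+1},\qquad \gamma_j=1-\frac{\theta}{d_j}.
\]
Thus $\tau\ge0$ and $0<\theta<1$. The hypothesis of Theorem~\ref{thm:main} reads
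\begin{equation}\label{eq:H}
\tau>0\qquad\text{or}\qquad d_j\ge3\ \text{ for all } j .
\end{equation}

Let $Z\subseteq X$ be the center of $E$, and let $Q$ be its homogeneous coordinate ring. For homogeneous $g\in R$, let $v(g)$ be the order of vanishing of the section $g$ along $E$. Extend $v$ to $R$ by taking the minimum over homogeneous components. The ring $R^0=\gr_vR$ is bigraded by \emph{degree} and by \emph{weight}, and its part of weight zero is $Q$.

The extended Rees algebra of $v$ is the section ring of the closure $\mathcal H\subseteq\mathcal X$ of $H\times\IG_m$, where $H$ is a general hyperplane section. The pair $(\mathcal X,X_0)$ is plt, and $-K_{\mathcal X}\sim r\mathcal H$ is relatively ample. By passing to the cone and applying adjunction, we see that $R^0$ is a finitely generated Gorenstein klt domain, and that
\[
R^0=\bigoplus_{k\ge0}H^0(X_0,kH_0),\qquad -K_{X_0}\sim rH_0 .
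\]
Since $v(\phi)=0$, the divisor $E$ has vanishing $\beta$-invariant on $(X,\Delta)$. We denote the initial form of $\phi$, which lies in $Q_\ell$, by the same letter. Theorem~\ref{thm:known} gives:
\begin{equation}\label{eq:X0}
(X_0,\Delta_0)\ \text{is K-semistable, where }\Delta_0=\tfrac\tau\ell\divv(\phi).
\end{equation}
Note that $-K_{X_0}-\Delta_0\sim_\IQ\theta(n+1)H_0$.

\subsection{Valuations on graded rings}\label{sub:val}

Let $u$ be a quasi-monomial valuation of a function field, and let $\Omega$ be a nonzero rational top form. Choose a transcendence basis $z_i$ whose initial forms for $u$ are algebraically independent. Write $\Omega=g\bigwedge_i dz_i/z_i$ and set $A_\Omega(u)=u(g)$. This number does not depend on the basis, and it is unchanged under finite field extensions. It is the log discrepancy of $u$ on any normal variety on which $u$ has a center and $\Omega$ generates the canonical sheaf; see \cite{JM12,MN15}.

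Now let $B$ be a finitely generated graded Gorenstein klt domain with the Hilbert function of $P$, that is,
\[
\dim B_k=h(k):=\dim P_k .
\]
Its canonical module is generated by a form $\Omega$ of degree $N$, and we write $A=A_\Omega$. A valuation is \emph{homogeneous} if it is invariant under the $\IG_m$-action given by the degree. We allow negative values on $B$. If $u$ is homogeneous and quasi-monomial, then so is $u+t\deg$, and $A(u+t\deg)=A(u)+tN$. We define
\[
\BS(u)=\liminf_{k\to\infty}\frac{N}{k\,h(k)}\ \max\sum_{i=1}^{h(k)}u(g_i),
\]
where the maximum runs over the bases $(g_i)$ of $B_k$. It is attained by any basis compatible with the filtration of $u$. We have $\BS(u+t\deg)=\BS(u)+tN$.

Our estimates for $\BS$ rest on the elementary formula
\begin{equation}\label{eq:count}
\lim_{k\to\infty}\frac{N}{k\,h(k)}\sum_{i\ge1}h(k-\lfloor ai\rfloor)=\frac1a\qquad(a>0).
\end{equation}
Here is a typical use. If $g_1,\dots,g_b$ is a homogeneous regular sequence of positive degrees, then $B$ is a free graded module over $\IC[g_1,\dots,g_b]$. Consider the resulting basis of $B_k$, formed by products of a monomial in the $g_j$ and a free generator. Exactly $h(k-i\deg g_j)$ of its elements have $g_j$-exponent at least $i$. Therefore
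\begin{equation}\label{eq:mean}
\frac{N}{k\,h(k)}\cdot(\text{sum of the $g_j$-exponents over the basis})\longrightarrow\frac1{\deg g_j}.
\end{equation}

\subsection{Locally nilpotent derivations}

We refer to \cite{Fre17} for slices and local slices. An algebraic $\IG_a$-action on a normal affine variety preserves any generator of the canonical sheaf. Indeed, it multiplies the generator by a unit on the product of the variety with $\IG_a$, and such a unit is constant along $\IG_a$.

\begin{lem}\label{lem:nu}
Let $B$ be as in Section~\ref{sub:val}. Let $\partial_1,\dots,\partial_l$ be commuting derivations of $B$ of degree $-1$, linearly independent over $\Frac B$. Let $\nu(g)$ be the total degree of the polynomial $\exp(\sum t_i\partial_i)g\in B[t_1,\dots,t_l]$. Then $-\nu$ is a homogeneous quasi-monomial valuation, and
\[
A(-\nu)=-l,\qquad \BS(-\nu)\ge-l .
\]
\end{lem}

\begin{proof}
The $\partial_i$ are locally nilpotent because they have negative degree. Let $L$ be their field of invariants. Local slices give $B\subseteq L[y_1,\dots,y_l]\subseteq \Frac B$ with $\partial_i=\partial/\partial y_i$, and $\nu$ is the degree in the $y_i$. By invariance, $\Omega=\omega\wedge dy_1\wedge\dots\wedge dy_l$ for a top form $\omega$ of $L$. Hence $A(-\nu)=-l$.

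Let $\alpha(g)\in\IZ_{\ge0}^l$ be the leading exponent of $\exp(\sum t_i\partial_i)g$ for the graded lexicographic order. Then $\nu(g)=|\alpha(g)|$. Let $B_{k,\alpha}$ be the graded pieces of the filtration that $\alpha$ defines on $B_k$. If $\alpha_i\ge j$, then $\partial_i^j$ induces an injection $B_{k,\alpha}\to B_{k-j,\alpha-je_i}$. So a compatible basis of $B_k$ has at most $h(k-j)$ elements with $\alpha_i\ge j$. Summing over $i$ and $j$ and using \eqref{eq:count}, we get $\BS(-\nu)\ge-l$.
\end{proof}

\begin{lem}\label{lem:disc}
Let $L$ be a function field, $\omega$ a nonzero top form of $L$, and $f$ an indeterminate. Put $\Omega=\omega\wedge df$ and $\xi=\partial/\partial f$. Let $\mu$ be a divisorial valuation of $L(f)$, and assume that
\[
\pi:=\max_{g\ne0}\big(\mu(g)-\mu(\xi g)\big)>0 .
\]
Then the formula $u(g)=\min_{i\ge0}\mu(\xi^ig)$ for $g\in L[f]$ defines a quasi-monomial valuation, and $A_\Omega(u)=A_\Omega(\mu)-\pi$.
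\end{lem}

\begin{proof}
The number $\pi$ is the pole order of $\xi$ as a logarithmic vector field. Like $A_\Omega$, it does not change if we replace $L$ by a finite extension and extend $\mu$. Since $\mu$ satisfies Abhyankar's equality, so does $\mu|_L$, and $\mu$ is residually transcendental or value transcendental over $L$. Hence, after a finite extension of $L$, there are $a\in L$ and $t\in\mathbb R$ such that
\[
\mu\Big(\sum c_i(f-a)^i\Big)=\min_i\big(\mu(c_i)+it\big)\qquad(c_i\in L).
\]
This formula shows that $t=\pi$, and that $u$ is given by the same expression with $t=0$. As $\Omega=\omega\wedge d(f-a)$, we get $A_\Omega(\mu)=A_\omega(\mu|_L)+\pi$ and $A_\Omega(u)=A_\omega(\mu|_L)$.
\end{proof}

\section{The ambient degeneration}\label{sec:ambient}

In this section we extend the degeneration from $R$ to $P$, and transfer \eqref{eq:X0} to the limit.

\subsection{The minimal extension}

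For a real number $s\ge0$ and $g\in P$, set
\[
w_s(g)=\min_{\alpha\in\IZ_{\ge0}^N}\Big\{v\big(\overline{\partial^\alpha g}\big)+s|\alpha|\Big\}.
\]
Consider the Gauss extension of $v$ to $R[t_1,\dots,t_N]$ in which each $t_i$ has value $s$. Then $w_s$ is its pull-back under the injective homomorphism $g\mapsto g(x+t)$, so $w_s$ is a valuation. It satisfies
\begin{equation}\label{eq:ws}
0\le w_s(g)\le v(\bar g),\qquad w_s(\partial g/\partial x_i)\ge w_s(g)-s .
\end{equation}
Since $X$ is smooth, the Jacobian matrix of $f_1,\dots,f_c$ has rank $c$ at every point of $Z$. In particular, $w_s(f_j)=s$.

\begin{defi}
We call $s$ \emph{admissible} if every nonzero homogeneous $g\in R$ has a homogeneous lift $\tilde g\in P$ with $w_s(\tilde g)=v(g)$.
\end{defi}

\begin{lem}\label{lem:adm}
Let $g_1,\dots,g_M\in R$ be homogeneous elements whose initial forms generate $R^0$. Then $s$ is admissible as soon as each $g_i$ has such a lift. There is a least admissible number, and it is positive and rational.
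\end{lem}

\begin{proof}
Each $R_k$ is finite-dimensional. By subtracting initial forms repeatedly, we can write any $g\in R_k$ as a linear combination of monomials in the $g_i$ of degree $k$ and value at least $v(g)$. Together with \eqref{eq:ws}, this proves the first assertion.

So $s$ is admissible if and only if there are homogeneous lifts with
\[
v\big(\overline{\partial^\alpha\tilde g_i}\big)\ge\big\lceil v(g_i)-s|\alpha|\big\rceil\qquad(1\le i\le M,\ 1\le|\alpha|\le\deg g_i).
\]
The right-hand sides are finitely many non-increasing, right-continuous step functions of $s$ with rational jumps. The conditions hold for $s\gg0$. They fail for $s=0$, because $w_0$ is trivial and $v$ is not.
\end{proof}

From now on, $s$ is the least admissible number, $w=w_s$, and $B=\gr_wP$. The ring $B$ is a domain bigraded by degree and weight, and its part of weight zero is $Q$. We write $B_k$ for the part of degree $k$, and we keep the notation $f_j$ for the initial form of $f_j$.

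\begin{prop}\label{prop:flat}
The ring $B$ is free over $\IC[f_1,\dots,f_c]$, and $B/(f_1,\dots,f_c)=R^0$. It is a finitely generated Gorenstein klt domain with $\dim B_k=h(k)$.
\end{prop}

\begin{proof}
Choose a homogeneous basis $\{e\}$ of $R$ compatible with $v$, and homogeneous lifts with $w(\tilde e)=v(e)$. The products $\tilde ef^\beta$ form a basis of $P$, and $w(\tilde ef^\beta)=v(e)+s|\beta|$. We claim that this basis is compatible with $w$.

Let $G=\sum_\beta G_\beta f^\beta$ be a nontrivial linear combination of basis elements of the same value $\lambda$, where each $G_\beta$ is a combination of the $\tilde e$. We must show that $w(G)\le\lambda$. Let $j$ be the least $|\beta|$ with $G_\beta\ne0$. The part of degree $j$ in $t$ of $G(x+t)\in R[t]$ is
\[
\sum_{|\beta|=j}\bar G_\beta\prod_{a=1}^c\Big(\sum_i\overline{\partial f_a/\partial x_i}\;t_i\Big)^{\beta_a}.
\]
Each nonzero $\bar G_\beta$ in this sum has value $\lambda-sj$. The initial forms of the $c$ linear forms in parentheses are linearly independent over $\Frac R^0$, since the Jacobian matrix has rank $c$ along $Z$. Hence there is no cancellation among initial forms, and the sum has value $\lambda$. This proves the claim.

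The first assertion follows. As $B$ is positively graded by degree, it is finitely generated. The ring $R^0$ is Gorenstein with rational singularities. These properties pass to $B$ near the vertex \cite{Elk78}, and then everywhere by homogeneity.
\end{proof}

Let $W$ be the span of $\partial/\partial x_1,\dots,\partial/\partial x_N$. By \eqref{eq:ws}, it acts on $B$ by commuting derivations of degree $-1$ and weight $-s$. The action need not be faithful. These derivations kill $Q$, and $\partial f_j\in Q_{d_j-1}$ for all $\partial\in W$. The Jacobian condition says that
\begin{equation}\label{eq:surj}
W\otimes\CO_Z\longrightarrow\mathcal N:=\bigoplus_{j=1}^c\CO_Z(d_j-1),\qquad\partial\longmapsto(\partial f_j)_j,
\end{equation}
is surjective. Hence $W$ spans a subspace of dimension
\[
c+\rho,\qquad\rho\ge0,
\]
in the $\Frac B$-vector space of derivations of $\Frac B$.

\subsection{A valuative inequality}

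For $c=1$ and $\delta=1$, the coefficient $\gamma_1$ below is the cone coefficient of \cite{LS14}, which gives the last wall in \cite{LW26}.

\begin{prop}\label{prop:key}
Every homogeneous quasi-monomial valuation $u$ of $\Frac B$ satisfies
\begin{equation}\label{eq:key}
A(u)\ \ge\ \sum_{j=1}^c\gamma_j\,u(f_j)+\frac\tau\ell\,u(\phi)+\theta\,\BS(u).
\end{equation}
\end{prop}

\begin{proof}
We have $\sum\gamma_jd_j+\tau+\theta N=N$, so \eqref{eq:key} is unchanged when $u$ is replaced by $u+t\deg$. We may therefore assume that $u\ge0$ on $B$.

Fix $k$. Choose positive integer weights for the $f_j$ such that the monomials $f^\beta$ of degree at most $k$ have distinct weights. The corresponding weighted $(f_1,\dots,f_c)$-adic filtration of $B$ has associated graded ring $R^0[f_1,\dots,f_c]$. Choose a basis $(g_i)$ of $B_k$ compatible with this filtration and with $u$, and set
\[
D_k=\frac{N}{k\,h(k)}\sum_i\divv(g_i).
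\]
The initial forms of the $g_i$ are products $f^\beta e$. For each $\beta$, the factor $e$ runs through a basis of the part of $R^0$ of degree $k-\sum\beta_jd_j$. Hence $D_k$ degenerates to a divisor
\[
\sum_ja_{jk}\divv(f_j)+D_k'\times\IA^c\qquad\text{on }\Spec R^0\times\IA^c .
\]
By \eqref{eq:mean}, we have $a_{jk}\to1/d_j$. The divisor $D'_k$ is the cone over a non-negative combination of basis type divisors of $H_0$, and its degree tends to $N-c=n+1$.

In this combination, the total coefficient of the basis type divisors of bounded level tends to zero. Levels that are not sufficiently divisible cause no difficulty: multiply the basis by a bounded power of an element of degree one, and complete it to a basis of a divisible level. Now fix a small rational $\epsilon>0$. By \eqref{eq:X0} and the convergence $\delta_k\to\delta$, for $k\gg0$ the pair
\[
\Big(\Spec R^0,\ \tfrac\tau\ell\divv(\phi)+(1-\epsilon)\theta D_k'\Big)
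\]
is the cone over a klt log Fano pair, hence is klt. We also have $\gamma_j+(1-\epsilon)\theta a_{jk}<1$ for $k\gg0$. Thus
\[
\Big(\Spec B,\ \sum_j\gamma_j\divv(f_j)+\tfrac\tau\ell\divv(\phi)+(1-\epsilon)\theta D_k\Big)
\]
degenerates to a klt pair. By inversion of adjunction it is klt near the vertex, and so everywhere. Evaluating its log discrepancy at $u$ and letting $k\to\infty$ and then $\epsilon\to0$, we obtain \eqref{eq:key}.
\end{proof}

\section{The rank of the translation action}\label{sec:rank}

We bound $\rho$ from above and from below.

\begin{prop}\label{prop:upper}
We have $(1-\theta)\rho\le\theta\sigma$.
\end{prop}

\begin{proof}
Choose $l=c+\rho$ elements of $W$ that are linearly independent over $\Frac B$, and let $\nu$ be as in Lemma~\ref{lem:nu}. Then $\nu(f_j)\le1$ and $\nu(\phi)=0$. Applying \eqref{eq:key} to $-\nu$ gives
\[
(1-\theta)(c+\rho)\le\sum_j\gamma_j=(1-\theta)c+\theta\sigma.\qedhere
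\]
\end{proof}

The lower bound is where the minimality of $s$ is used.

\begin{prop}\label{prop:lower}
If \eqref{eq:H} holds, then $\rho\ge1$.
\end{prop}

\begin{proof}
Assume that $\rho=0$. Let $0\neq x\in Q_1$. By \eqref{eq:surj}, there are elements
\begin{equation}\label{eq:xi}
\xi_j\in x^{1-d_j}\,Q[1/x]_0\otimes W\qquad\text{with}\qquad\xi_jf_i=\delta_{ij},
\end{equation}
where $Q[1/x]_0$ is the part of degree zero. They act on $B[1/x]$ as commuting locally nilpotent derivations that kill $Q$. The derivation $\xi_j$ has degree $-d_j$ and weight $-s$. Since $\rho=0$, we have
\begin{equation}\label{eq:span}
\partial=\sum_j(\partial f_j)\,\xi_j\qquad\text{for all }\partial\in W,
\end{equation}
and the derivations $\xi_j$ do not depend on $x$. So they are regular outside $V(Q_1)\subseteq\Spec B$.

\smallskip
\emph{Step} 1. We show that some $\xi_j$ does not preserve $B$.

Otherwise $B=B'[f_1,\dots,f_c]$, where $B'=\bigcap_j\ker\xi_j$ maps isomorphically onto $R^0$. By \eqref{eq:span}, $W$ kills $B'$. Choose bihomogeneous generators of $B'$, and write them as initial forms of homogeneous elements $G_i\in P$. Then $v(\bar G_i)=w(G_i)$, and the initial forms of the $\bar G_i$ generate $R^0$. Moreover, $w(\partial G_i)>w(G_i)-s$ for every $\partial\in W$. Consequently
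\[
v\big(\overline{\partial^\alpha G_i}\big)+s|\alpha|>v(\bar G_i)\qquad\text{for all }\alpha\ne0 .
\]
These strict inequalities persist when $s$ is decreased slightly. By Lemma~\ref{lem:adm}, this contradicts the minimality of $s$.

\smallskip
\emph{Step} 2. We construct a valuation from a pole.

Fix $\xi=\xi_j$ that does not preserve $B$, and put $d=d_j$. Since $B$ is normal, $\xi$ has a pole along a prime divisor contained in $V(Q_1)$. Take $x\in Q_1$ general. For a prime divisor $D\subseteq V(Q_1)$, let $\pi_D\ge0$ be the pole order of $\xi$ along $D$, and let
\[
b_D=\ord_D(x)=\min_{x'\in Q_1}\ord_D(x')\ge1 .
\]
As $Q$ is generated in degree one, \eqref{eq:xi} gives $\pi_D\le(d-1)b_D$.

Let $z$ be a uniformizer along $D$. The derivation $z^{\pi_D}\xi$ is regular along $D$ and kills $x$, which is a unit times $z^{b_D}$. Hence it preserves the ideal $(z)$. It follows that
\begin{equation}\label{eq:drop}
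\ord_D(\xi g)\ge\ord_D(g)-\pi_D\qquad\text{for all }g\in\Frac B,
\end{equation}
with equality for some $g\neq 0$ if $\pi_D>0$.

Let $q=\max_D\pi_D/b_D$. Fix a divisor $D$ attaining the maximum, and write $b=b_D$. Then
\[
0<q\le d-1,\qquad qb=\pi_D\ge1 .
\]
Define $u(g)=\min_{i\ge0}\ord_D(\xi^ig)$ for $g\in B$. The element $f_j$ is a slice for $\xi$ on $B[1/x]$, and $\xi$ preserves $\Omega$. So Lemma~\ref{lem:disc} applies, and $u$ is a homogeneous quasi-monomial valuation with
\[
A(u)=1-qb,\qquad u(f_i)\ge0\ \text{ for all } i,\qquad u(\phi)\ge\ell b .
\]

\smallskip
\emph{Step} 3. We estimate $\BS(u)$.

Let $\nu(g)=\max\{i\mid\xi^ig\ne0\}$. By \eqref{eq:drop} and normality, the operator $x^{\lceil qi\rceil}\xi^i$ maps $B_k$ to $B_{k-\lfloor(d-q)i\rfloor}$. Its kernel is $\{g\in B_k\mid\nu(g)<i\}$. So a basis of $B_k$ compatible with $\nu$ has at most $h(k-\lfloor(d-q)i\rfloor)$ elements with $\nu\ge i$. By \eqref{eq:count},
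\[
\BS(-\nu)\ge-\frac1{d-q}.
\]
Applying \eqref{eq:mean} to $x$ gives $\BS(\ord_D)\ge b$. By \eqref{eq:drop} we have $u\ge\ord_D-\,qb\,\nu$ on $B$. Using bases compatible with both $\ord_D$ and $\nu$, we get
\[
\BS(u)\ge b\Big(1-\frac q{d-q}\Big).
\]
Now Proposition~\ref{prop:key} yields
\begin{equation}\label{eq:final}
1-qb\ \ge\ \tau b+\theta b\Big(1-\frac q{d-q}\Big).
\end{equation}

Suppose that $q\le d/2$. Then the left side of \eqref{eq:final} is non-positive and the right side is non-negative. This forces $qb=1$, $\tau=0$ and $q=d/2$. Hence $d=2$, contrary to \eqref{eq:H}.

Suppose that $q>d/2$. Then $q>1$. Since $d-q\ge1$, inequality \eqref{eq:final} gives
\[
1-qb\ge\theta b(1-q)>b(1-q)\ge1-qb,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Assume that $\delta(X)<1$, or that $\delta(X)=1$ and all $d_j\ge3$. Then \eqref{eq:H} holds. Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\theta(1+\sigma)\ge1$, that is,
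\[
\delta(X)\ge\frac{n+1}{r(1+\sigma)} .
\]
The right side is at least $1$ if $r\le\bar d$, and greater than $1$ if $r<\bar d$. All the assertions follow.
\end{proof}

\section{Rational curves on the optimal degeneration}\label{sec:curves}

In this section we assume \eqref{eq:H} and prove Theorem~\ref{thm:main}. Let $W'\subseteq W$ be the subspace of derivations that kill $B_1$. Any product of $k$ elements of $W'$ kills $B_k$, for $k\ge1$. So the orbits of $W'$ grow more slowly than lines. We first show that $W'$ is large.

\begin{lem}\label{lem:Wprime}
The restriction $W'\otimes\CO_Z\to\mathcal N$ of \eqref{eq:surj} is generically surjective.
\end{lem}

\begin{proof}
Suppose not. Then its cokernel $\mathcal G$ is supported on all of $Z$, so the closed subscheme $\IP(\mathcal G)\subseteq\IP(\mathcal N)$ of rank one quotients has dimension at least $\dim Z$. Since all $d_j\ge2$, the tautological line bundle on $\IP(\mathcal G)$ is ample. By \eqref{eq:surj}, it is generated by $W/W'$. Therefore
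\[
a:=\dim W/W'\ge\dim Z+1 .
\]
(This is the classical argument for the finiteness of the Gauss map of a smooth complete intersection.)

Choose $\partial_1,\dots,\partial_a\in W$ and $y_1,\dots,y_a\in B_1$ with $\partial_iy_j=\delta_{ij}$. Then $B=B''[y_1,\dots,y_a]$, where $B''=\bigcap_i\ker\partial_i$ is a Gorenstein klt domain containing $Q$. Since $\partial_if_j\in Q$, we have
\[
f_j=\sum_{i=1}^a(\partial_if_j)\,y_i+f_j''\qquad\text{with }f_j''\in B''.
\]

Let $b\ge1$ be the height of the ideal $\mathfrak n=Q_1B''$. Up to radical, $\mathfrak n$ is generated by $\dim Z+1$ elements, so $b\le a$. Localizing at a minimal prime of height $b$, where $\mathfrak n$ has a reduction with $b$ generators, we see that $\lct(\mathfrak n)\le b$. An equivariant log resolution provides a homogeneous divisorial valuation $\mu$ centered on $\Spec B''$, with $\mu(\mathfrak n)=1$ and log discrepancy at most $b$.

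Put $p=\min_j(d_j-1)$, and define
\[
u\Big(\sum_\alpha c_\alpha y^\alpha\Big)=\min_\alpha\big(\mu(c_\alpha)-p|\alpha|\big)\qquad(c_\alpha\in B'').
\]
Then $A(u)\le b-pa$, $u(f_j)\ge0$ and $u(\phi)\ge\ell$. As $B''$ is Cohen--Macaulay, $b$ general elements of $Q_1$ together with $y_1,\dots,y_a$ form a regular sequence in $B$. The free generators of $B$ over the subring generated by this sequence can be taken in $B''$, where $u\ge0$. Hence \eqref{eq:mean} gives $\BS(u)\ge b-pa$. By Proposition~\ref{prop:key},
\[
(1-\theta)(b-pa)\ge\tau .
\]
Since $1\le b\le a$, this forces $\tau=0$ and $p=1$, contrary to \eqref{eq:H}.
\end{proof}

Choose $c$ elements of $W'$ whose images generate $\mathcal N$ generically, and invert their Jacobian matrix. We obtain derivations
\[
\xi_1,\dots,\xi_c\in\Frac(Q)\otimes W'\qquad\text{with}\qquad\xi_jf_i=\delta_{ij},\quad\deg\xi_j=-d_j .
\]
Their coefficients are killed by $W$. Hence
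\begin{equation}\label{eq:slow}
\xi_j^{\,k}B_k=0\qquad\text{for all }k\ge1 .
\end{equation}

\begin{lem}\label{lem:pole}
Some $\xi_j$ has a pole along a prime divisor of $\Spec B$.
\end{lem}

\begin{proof}
Otherwise every $\xi_j$ preserves $B$. By Proposition~\ref{prop:lower}, there is $\partial\in W$ such that
\[
\eta=\partial-\sum_j(\partial f_j)\,\xi_j
\]
is a nonzero derivation of $B$. It has degree $-1$, and it kills $\phi$ and all the $f_j$. Apply Lemma~\ref{lem:nu} to $\eta$, and then Proposition~\ref{prop:key}. We get $-1\ge-\theta$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi=\xi_j$ have a pole along the prime divisor $D\subseteq\Spec B$. Since $\xi$ is homogeneous, $D$ is a cone. We use the flow of $\xi$ to produce curves in $D$.

Let $\Bbbk\supseteq\IC$ be a field. We call a $\IC$-algebra homomorphism $\psi\colon B\to\Bbbk[T]$ a \emph{slow curve} if
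\begin{itemize}
\item its image is not contained in $\Bbbk$,
\item $\psi(f_i)\in\Bbbk$ for all $i$, and
\item $\deg_T\psi(g)<k$ for all $k\ge1$ and $g\in B_k$.
\end{itemize}
Its \emph{origin} is the point of $\Spec B$ obtained by setting $T=0$. Fix homogeneous generators $g_1,\dots,g_M$ of $B$ of positive degree.

\smallskip
\emph{Step} 1. We show that every point of $D$ is the origin of a slow curve.

Let $\lambda$ be the maximum of $-\ord_D(\xi^ig_a)/i$ over all $a$ and all $i\ge1$. It is positive because $\xi$ has a pole along $D$. Let $O$ be a discrete valuation ring dominating $\CO_{\Spec B,D}$ and containing an element $\varepsilon$ of value $\lambda$, for the valuation extending $\ord_D$. Then
\[
g\longmapsto\sum_{i\ge0}\frac{(\varepsilon T)^i}{i!}\,\xi^ig
\]
is a homomorphism $B\to O[T]$. Its reduction modulo the maximal ideal is nonconstant by the choice of $\lambda$. It sends $f_i$ to the class of $f_i+\delta_{ij}\varepsilon T$, which is constant. By \eqref{eq:slow}, it is a slow curve. Its origin is the generic point of $D$.

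Slow curves can be specialized. Given a point of $D$, take a valuation ring of an algebraic closure of $\Bbbk$ centered at that point. The constant terms of the $\psi(g_a)$ lie in this ring. Rescale $T$ so that all their other coefficients lie in the ring and one of them is a unit. The reduction is a slow curve with the given origin. If the origin is a closed point, we can further specialize the coefficients and take $\Bbbk=\IC$.

\smallskip
\emph{Step} 2. We pass to $X_0$.

The set $D\cap\Spec R^0$ contains the vertex and is cut out in $D$ by $c$ equations. So it has dimension at least $n$, and it contains the cone over a prime divisor $D_0\subseteq X_0$. Let $o$ be a general closed point of this cone, and let $\psi\colon B\to\IC[T]$ be a slow curve with origin $o$. The $\psi(f_i)$ are constants that vanish at $T=0$. Hence $\psi$ factors through $R^0$, and it defines a morphism $\bar\psi\colon\IP^1\to X_0$. Put
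\[
\kappa=\max_a\frac{\deg_T\psi(g_a)}{\deg g_a}\in(0,1).
\]
Sections of $kH_0$ pull back to polynomials of degree at most $\kappa k$. Taking $kH_0$ very ample, we get $\deg\bar\psi^*H_0\le\kappa<1$.

It remains to see that $\bar\psi$ is not constant. The divisor $H_0$ is Cartier at a general point of $D_0$, so $o$ has trivial stabilizer in $\IG_m$. The closure of the orbit of $o$ therefore has normalization $\IA^1$. If $\bar\psi$ were constant, $\psi$ would lift to this normalization. There would then be a polynomial $\chi(T)$ with $\psi(g)=g(o)\chi(T)^{\deg g}$ for all homogeneous $g$. This gives $\kappa=\deg\chi\in\IZ$, which is impossible.

So the image of $\bar\psi$ is a rational curve $C$ through a general point of $D_0$, and $0<H_0\cdot C<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cartier}]
A Cartier divisor has integral degree on every curve. A Weil divisor is Cartier outside the base locus of its linear system.
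\end{proof}

\begin{rmk}\label{rmk:gap}
To prove that every smooth Fano complete intersection is K-semistable, it would suffice to derive a contradiction from the pole in Lemma~\ref{lem:pole}. In Proposition~\ref{prop:lower} this was possible because every pole lay on the hyperplane $\{x=0\}$, with $q\le d-1$. When $\rho\ge1$, we only know that the poles lie on the zero set of a Jacobian determinant of degree $\sum_j(d_j-1)$, and the estimate for $\BS(u)$ in Step~3 of that proof is no longer available.

Some assumption like \eqref{eq:H} is needed. A smooth quadric is its own optimal degeneration, and for the blowup of a point on it, equality holds in \eqref{eq:final}.
\end{rmk}

\begin{thebibliography}{CDG26}

\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem[AZ23]{AZ23} H.~Abban and Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023), 1109--1144.

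\bibitem[Ber90]{Ber90} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc., 1990.

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[BLZ22]{BLZ22} H.~Blum, Y.~Liu and C.~Zhou, \emph{Optimal destabilization of K-unstable Fano varieties via stability thresholds}, Geom. Topol. \textbf{26} (2022), 2507--2564.

\bibitem[BX19]{BX19} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019), 609--656.

\bibitem[CDG26]{CDG26} L.~Campo, K.~DeVleming and T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem[CDS15]{CDS15} X.~Chen, S.~Donaldson and S.~Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds I--III}, J. Amer. Math. Soc. \textbf{28} (2015), 183--278.

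\bibitem[Elk78]{Elk78} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem[Fre17]{Fre17} G.~Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, 2nd ed., Springer, 2017.

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu \textbf{18} (2019), 519--530.

\bibitem[Hu26]{Hu26} Y.~Hu, \emph{K-stability of a class of smooth Fano complete intersections}, arXiv:2610.03311.

\bibitem[JM12]{JM12} M.~Jonsson and M.~Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[LS14]{LS14} C.~Li and S.~Sun, \emph{Conical K\"ahler--Einstein metrics revisited}, Comm. Math. Phys. \textbf{331} (2014), 927--973.

\bibitem[LWX21]{LWX21} C.~Li, X.~Wang and C.~Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. \textbf{34} (2021), 1175--1214.

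\bibitem[LX26]{LX26} K.~Liu and H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[Liu22]{Liu22} Y.~Liu, \emph{K-stability of cubic fourfolds}, J. Reine Angew. Math. \textbf{786} (2022), 55--77.

\bibitem[LW26]{LW26} Y.~Liu and L.~Wang, \emph{K-stability of special Gushel--Mukai manifolds}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Article 11; arXiv:2405.10797.

\bibitem[LX19]{LX19} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019), 2029--2073.

\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[MN15]{MN15} M.~Musta\c t\u a and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015), 365--404.

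\bibitem[SS17]{SS17} C.~Spotti and S.~Sun, \emph{Explicit Gromov--Hausdorff compactifications of moduli spaces of K\"ahler--Einstein Fano manifolds}, Pure Appl. Math. Q. \textbf{13} (2017), 477--515.

\bibitem[Tia15]{Tia15} G.~Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. \textbf{68} (2015), 1085--1156.

\bibitem[XZ26]{XZ26} C.~Xu and Z.~Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

\bibitem[Zhu20]{Zhu20} Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index 1}, Duke Math. J. \textbf{169} (2020), 2205--2229.

\end{thebibliography}

\end{document}
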